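\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}

\begin{document}

\title{Exact exponent and universal statistics of power-law localization by nonlinear disorder under fixed input conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study analytically the transmission of a wave of fixed incident intensity through a discrete nonlinear Schr\"odinger chain of length $L$ with independent Kerr coefficients of zero mean. Simulations of the first stationary solution have suggested that the transmittance $T$ decays with an exponent near 0.5 and is log-normally distributed. We prove that the exponent is exactly $1/2$ for every disorder strength, every input intensity, and every energy inside the band. After an explicit normalization, $\sqrt{L}\,T$ converges in distribution and in all moments to a nondegenerate random variable $\Lambda$, the explosion threshold of a stochastic flow. The law of $\Lambda$ is independent of the disorder distribution and of the input, and it is not log-normal. Its lower tail satisfies $\ln P(\Lambda\le\lambda)\sim-\kappa/\lambda^2$, and we calculate $\kappa$ at all energies, finding $\kappa=\pi^2/32$ at the band center. There are exactly four universality classes. When linear disorder of strength $V$ is added, we prove that a universal crossover takes place at $L\sim V^{-2}$. For any fixed $V>0$, the asymptotic localization length equals that of the linear chain.
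\end{abstract}

\maketitle

\section{Introduction}
\label{sec1}

In a linear one-dimensional medium, uncorrelated disorder produces Anderson localization, and the transmittance $T$ falls exponentially with the length $L$ \cite{And,Lee,BL}. Much less is known when the medium is nonlinear. The potential then depends on the wave itself, and the theory of products of random matrices no longer applies directly.

A nonlinear medium also poses two different scattering problems \cite{Dev,Ram,Ngu}. If the output is fixed, the stationary wave equation is an initial value problem with a unique solution. If the input is fixed, as in most experiments, it is a boundary value problem that may have many solutions. The output then depends on the whole sample, so that estimates for a prescribed output cannot simply be carried over.

The case in which the nonlinear coefficient itself is random was considered by Doucot and Rammal \cite{Ram}. Using weak-disorder averaging, they found a singular behavior at finite distances, a precursor of the explosion used below. Sharabi {\it et al.} simulated multilayers with random Kerr coefficients and reported $T\propto 1/L$ \cite{Sha}. For a continuum model, Iomin adapted an argument of Devillard and Souillard \cite{Dev} to obtain a lower bound of order $1/L$ at fixed output, and argued that the decay is exponential at fixed input \cite{Iom}.

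The work closest to ours is that of Nguyen and Kim \cite{NK}, who computed the first fixed-input solution of a lattice model at the band center. They fitted $\langle T\rangle\propto L^{-\gamma_a}$ and $\langle\ln T\rangle\approx-\gamma_g\ln L$, where $\langle\cdots\rangle$ is the disorder average. The two exponents were almost equal and increased with the disorder strength to about 0.52. They also found that ${\rm var}(T)$ decays roughly as $1/L$ and that ${\rm var}(\ln T)$ settles near 0.08, and they inferred a log-normal distribution. To our knowledge, neither the exponent nor the distribution has been derived for the fixed input problem.

In this paper, we determine both for the model of \cite{NK}, at all energies inside the band and without assuming weak disorder. We prove that $\gamma_a=\gamma_g=1/2$ and that $\sqrt L\,T$ has a universal limiting distribution up to scale. This distribution is not log-normal. We calculate the exact rate of its lower tail, which takes anomalous values at five energies.

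We also treat the case where linear disorder is present. We identify the length at which it destroys the power law and the limiting distribution in the crossover region. We then prove that the decay at the largest lengths has exactly the linear rate.

In Sec.~\ref{sec2}, we define the model and the limiting stochastic flow. Section~\ref{sec3} states and discusses the results, first for purely nonlinear disorder and then for combined disorder. Section~\ref{sec4} contains our conclusions, and the proofs are given in the Appendices.

\section{Model and method}
\label{sec2}

We consider the stationary equation
\begin{equation}
E\psi_n=V_n\psi_n+\psi_{n-1}+\psi_{n+1}+\beta_n|\psi_n|^2\psi_n,
\label{model}
\end{equation}
where $E=2\cos q$, $0<q<\pi$, and $V_n=\beta_n=0$ outside $1\le n\le L$. Inside the sample, we write
\begin{equation}
\beta_n=\sigma\xi_n,\qquad V_n=(2\epsilon\sin q)\,\eta_n,
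\end{equation}
with $\sigma>0$ and $\epsilon\ge0$. Here $(\xi_n)$ and $(\eta_n)$ are two independent sequences of independent, identically distributed, bounded real variables with mean 0 and variance 1. We assume that $P(\xi_n=0)=0$. The uniform distributions on $[-\beta,\beta]$ and $[-V,V]$ used in \cite{NK} correspond to $\sigma=\beta/\sqrt3$ and $\epsilon=V/(2\sqrt3\sin q)$. Binary disorder is also included.

A wave incident from the right is described by
\begin{equation}
\psi_n=\begin{cases}r_0e^{-iq(n-L)}+r_1e^{iq(n-L)},&n\ge L,\\ te^{-iqn},&n\le0,\end{cases}
\end{equation}
with $t\ge0$. From now on, we measure $|\psi_n|^2$ in units of $2\sin q/\sigma$. The input and output intensities become
\begin{equation}
I=\frac{\sigma|r_0|^2}{2\sin q},\qquad x^2=\frac{\sigma t^2}{2\sin q}.
\end{equation}
The value of $I>0$ is arbitrary and is held fixed.

We define $z_n=(a_n,b_n)\in\mathbb C^2$ by $\psi_j=a_ne^{-iqj}+b_ne^{iqj}$ for $j=n,n+1$. For $z=(a,b)$, let $\rho=|z|^2=|a|^2+|b|^2$ and
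\begin{eqnarray}
&&u_\theta(z)=ae^{-i\theta}+be^{i\theta},\nonumber\\
&&G_\theta=u_\theta\,(-ie^{i\theta},ie^{-i\theta}),\qquad F_\theta=|u_\theta|^2G_\theta.
\end{eqnarray}
Equation~(\ref{model}) is then equivalent to
\begin{equation}
z_n=z_{n-1}+\xi_nF_{nq}(z_{n-1})+\epsilon\eta_nG_{nq}(z_{n-1}),
\label{rec}
\end{equation}
with $z_0=(x,0)$. Current conservation gives $|a_n|^2-|b_n|^2=x^2$.

The fixed input condition is $|a_L(x)|^2=I$. It has a solution because $a_L$ is continuous, $a_L(0)=0$, and $|a_L(x)|\ge x$. As in \cite{Ngu,NK}, we study the first solution,
\begin{equation}
y_L=\min\{x^2:|a_L(x)|^2=I\},\qquad T=y_L/I.
\end{equation}
Since $\rho_L/2\le|a_L|^2\le\rho_L$, the intermediate value theorem gives
\begin{eqnarray}
\rho_L(x)\ge2I&\ \Rightarrow\ &y_L\le x^2,\label{up}\\
\max_{0\le x'\le x}\rho_L(x')<I&\ \Rightarrow\ &y_L>x^2.\label{low}
\end{eqnarray}
An upper bound on $T$ thus requires one growing wave, whereas a lower bound requires control of a continuum of waves in the same sample.

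We next define the limiting object. An overbar denotes the uniform average over $\theta$ in the closure of $\{nq \bmod\pi\}$. Both $F_\theta$ and $G_\theta$ are linear combinations of $1$, $\cos2\theta$, $\sin2\theta$, $\cos4\theta$, and $\sin4\theta$. Let $e_k(\theta)$ be a real basis of the span of these functions on that closure, orthonormal for this average. We put $F^k=\overline{e_kF_\theta}$ and $G^k=\overline{e_kG_\theta}$, and consider the It\^o equation
\begin{equation}
dZ=\sum_kF^k(Z)\,dB_k+v\sum_kG^k(Z)\,dB_k',
\label{sde}
\end{equation}
where $B_k$ and $B_k'$ are independent standard Brownian motions and $v\ge0$. Its linear part is the known scaling limit of the Anderson transfer matrix \cite{KVV}. For $E=0$ and $v=0$, it reduces to
\begin{equation}
dp_1=\sqrt2\,|p_2|^2p_2\,dB_1,\quad dp_2=-\sqrt2\,|p_1|^2p_1\,dB_2,
\end{equation}
where $p_1=u_0(Z)$ and $p_2=u_{\pi/2}(Z)$.

Let $Z_s(x)$ be the solution starting from $(x,0)$, with the same noise for all $x$. It can reach infinity at a finite $s$. We define
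\begin{eqnarray}
&&R_s(x)=\sup\{|Z_{s'}(x')|:0\le s'\le s,\ 0\le x'\le x\},\nonumber\\
&&\Lambda_v=\inf\{x^2:R_1(x)=\infty\},
\label{Lam}
\end{eqnarray}
and write $\Lambda=\Lambda_0$. Thus $\Lambda_v$ is the smallest initial intensity for which the flow explodes by time 1.

The law of $\Lambda_v$ depends on $q$ only through $\overline{e^{2ij\theta}}$ with $1\le j\le4$. This average is 1 if $jq\in\pi\mathbb Z$ and 0 otherwise. There are therefore at most four cases: $E=0$, $E=\pm1$, $E=\pm\sqrt2$, and all other energies.

Equation~(\ref{sde}) describes the lattice only while the intensity is small, which is not the case near the illuminated end. The main step of our method is an estimate for Eq.~(\ref{rec}) that is valid at all intensities. It shows that a wave whose intensity has risen far above $L^{-1/2}$ is very likely to end above any fixed level.

\section{Analytical results}
\label{sec3}

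We state the results in terms of the scaled transmittance
\begin{equation}
\Lambda^{(L)}=\sqrt L\,y_L=\frac{\sigma|r_0|^2}{2\sin q}\sqrt L\,T.
\end{equation}
The letters $c$ and $C$ denote positive constants that may change from line to line. They may depend on $q$, $I$, and the laws of $\xi_n$ and $\eta_n$, but not on $L$.

\subsection{Nonlinear disorder only}
\label{sec31}

We first set $\epsilon=0$. The following bounds hold at every length.

\begin{theorem}\label{t1}
For all $L\ge1$ and $\lambda>0$,
\begin{eqnarray}
P(\Lambda^{(L)}>\lambda)&\le&Ce^{-c\lambda^2},\nonumber\\
P(\Lambda^{(L)}\le\lambda)&\le&Ce^{-c/\lambda^2}.
\label{tails}
\end{eqnarray}
Consequently, with probability one, for all large $L$,
\begin{equation}
c\,(L\ln L)^{-1/2}\le T\le C\,(L^{-1}\ln L)^{1/2}.
\label{as}
\end{equation}
\end{theorem}

The origin of the exponent is simple. A wave of intensity $y$ sees a random potential of size $y$, and its effect accumulates to order $y\sqrt L$ over the sample. The intensity can rise from the output to the input level only when this quantity is at least of order one.

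The first solution has the smallest transmittance, so the lower bound in Eq.~(\ref{as}) holds for every stationary solution. In this model, no choice of branch can give the exponential decay proposed in \cite{Iom} or the $1/L$ decay reported for multilayers in \cite{Sha}.

Our main result identifies the full asymptotic distribution.

\begin{theorem}\label{t2}
As $L\to\infty$, $\Lambda^{(L)}$ converges in distribution to $\Lambda$, which is positive, finite, and not constant. The averages of all real powers of $\Lambda^{(L)}$ and of all positive integer powers of $\ln\Lambda^{(L)}$ converge to those of $\Lambda$, which are finite. In particular,
\begin{eqnarray}
\langle T\rangle&\sim&\langle\Lambda\rangle I^{-1}L^{-1/2},\nonumber\\
\langle\ln T\rangle&=&-\tfrac12\ln L-\ln I+\langle\ln\Lambda\rangle+o(1),\nonumber\\
{\rm var}(T)&\sim&{\rm var}(\Lambda)\,I^{-2}L^{-1},\nonumber\\
{\rm var}(\ln T)&\to&{\rm var}(\ln\Lambda)>0.
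\end{eqnarray}
\end{theorem}

It follows that $\gamma_a=\gamma_g=1/2$ and that the variance exponent is exactly 1. The dependence of the fitted exponents on $\beta$ in \cite{NK} does not survive as $L\to\infty$. The limit of ${\rm var}(\ln T)$, estimated there as 0.08, is a universal number that depends neither on the disorder nor on the input. Since it is positive, $T$ is not self-averaging. Moreover, the limiting law of $\sqrt L\,t^2$ is independent of $|r_0|^2$, so that a long chain acts as a power limiter.

Both tails of a nondegenerate log-normal law decay only as $\exp(-{\rm const}\times\ln^2\lambda)$. Since $\Lambda$ inherits the bounds (\ref{tails}), it is not log-normal. We can determine its lower tail exactly on the logarithmic scale.

\begin{theorem}\label{t3}
We have $\lim_{\lambda\to0}\lambda^2\ln P(\Lambda\le\lambda)=-\kappa$, where
\begin{equation}
\kappa=\begin{cases}
\pi^2/32\approx0.308,&E=0,\\
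\pi^2/27\approx0.366,&E=\pm1,\\
K(1/3)^2/6\approx0.501,&E=\pm\sqrt2,\\
K(1/5)^2/5\approx0.551,&\text{otherwise},
\end{cases}
\label{kappa}
\end{equation}
and $K(m)=\int_0^{\pi/2}(1-m\sin^2\phi)^{-1/2}d\phi$.
\end{theorem}

The four values differ, so there are exactly four universality classes. The special energies are analogous to the band-center anomaly of the linear chain \cite{KW}. In the linear scaling limit only $E=0$ is exceptional \cite{KVV}, while here the Kerr term doubles the highest harmonic and produces four more. The simulations of \cite{NK} were performed in one of the anomalous classes.

\subsection{Combined linear and nonlinear disorders}
\label{sec32}

We now allow $\epsilon>0$ and denote by $\Gamma>0$ the Lyapunov exponent of the linear chain obtained by setting $\beta_n=0$.

\begin{theorem}\label{t4}
(a) If $L\to\infty$ and $\epsilon\sqrt L\to v\in[0,\infty)$, then Theorem~\ref{t2} holds with $\Lambda$ replaced by $\Lambda_v$.

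(b) There is an $\epsilon_0>0$ such that, for all $\epsilon\le\epsilon_0$ and $L\ge1$,
\begin{equation}
\langle T\rangle\le CL^{-1/2}e^{-c\epsilon^2L},
\end{equation}
with $c$ and $C$ independent of $\epsilon$.

(c) For every fixed $\epsilon>0$, $L^{-1}\ln T\to-2\Gamma$ with probability one and in the mean.
\end{theorem}

By (a), weak linear disorder has no effect on the limiting law when $\epsilon^2L\to0$. By (b), it destroys the power law when $\epsilon^2L$ is large. The crossover length is therefore of order $V^{-2}$, and the scaled crossover distribution does not involve $\beta$.

This suggests an interpretation of the criterion $V<\beta$ found numerically in \cite{NK} for $|r_0|^2=1$. Since $T\le1$, the law $T\approx\Lambda/(I\sqrt L)$ requires $L\gtrsim I^{-2}$. A range $I^{-2}\lesssim L\lesssim\epsilon^{-2}$ exists only if $V\lesssim\beta|r_0|^2$.

Part (c) shows that the localization length is exactly $1/(2\Gamma)$, however strong the nonlinear disorder is. For a nonrandom nonlinearity, related conclusions were reached in \cite{Ram,IF} by weak-disorder averaging and by moment equations.

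\section{Conclusion}
\label{sec4}

We have proved that purely nonlinear disorder makes the transmittance of the first fixed-input solution decay as $L^{-1/2}$. Its fluctuations are governed by the explosion threshold of a stochastic flow, whose law is universal within each of four energy classes and is not log-normal. Weak linear disorder cuts off the power law at a length of order $V^{-2}$, and any fixed linear disorder restores the linear localization length.

We have not obtained the law of $\Lambda$ or the value of ${\rm var}(\ln\Lambda)$ in closed form. For the higher branches we have only the lower bound, and we have not examined dynamical stability. These questions, together with the case of Kerr coefficients with a nonzero mean, are left for future work.

\appendix

\section{Growth of a single wave}
\label{appA}

For $z\ne0$, we put $\omega=2ab^*$, $w=|\omega|/\rho\le1$, and $X+iY=\omega e^{-2i\theta}/\rho$. Then $|u_\theta|^2=\rho(1+X)$. A step of Eq.~(\ref{rec}) has the form $z\to z+UG_\theta(z)$ with $U=\xi|u_\theta|^2+\epsilon\eta$. For real $U$, this map preserves $u_\theta$ and $|a|^2-|b|^2$, and direct calculation gives
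\begin{eqnarray}
&&\rho\to\rho\,[1-2UY+2U^2(1+X)],\nonumber\\
&&\partial_U\omega=-2i(\omega+\rho e^{2i\theta}),
\label{kick}
\end{eqnarray}
where $\partial_U$ is always taken at $U=0$.

Since $u_\theta$ is preserved, a step is inverted by reversing the signs of $\xi$ and $\eta$. Both the step and its inverse thus obey $|z'|\le C(|z|+|z|^3)$. Over a fixed number of steps, $\rho$ therefore stays bounded if it starts bounded, stays away from zero if it starts away from zero, and tends to infinity with its initial value. At large $\rho$, one step reduces $\ln\rho$ by at most a factor of 4. These statements are uniform in the disorder.

For a block length $m$, let $\mathcal Pf(z)$ be the average of $f(z_{n+m})$ given $z_n=z$. All estimates below are uniform in $n$. We construct a Lyapunov function in the sense of Markov chain theory \cite{MT}.

\begin{lemma}\label{l1}
There exist $m$, $\alpha\in(0,1)$, $\epsilon_0\in(0,1)$, and a function $\Phi$ with $c\rho^{-\alpha}\le\Phi\le C(1+\rho^{-\alpha})$ such that
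\begin{equation}
\mathcal P\Phi\le[1-c\min(1,\rho^2+\epsilon^2)]\,\Phi
\label{drift}
\end{equation}
for all $z\ne0$ and $0\le\epsilon\le\epsilon_0$. The same holds for any fixed $\epsilon>0$ if $m$, $\alpha$, $\Phi$, and the constants may depend on $\epsilon$.
\end{lemma}

{\it Proof.} We treat three ranges of intensity and then combine them.

{\it Small intensities.} Define
\begin{equation}
\mathcal L_Gf=\tfrac12\overline{\partial_U^2f},\qquad
\mathcal L_Ff=\tfrac12\rho^2\,\overline{(1+X)^2\partial_U^2f}.
\end{equation}
By Eq.~(\ref{kick}), $\frac12\partial_U^2\ln\rho=2[X(1+X)+1-w^2]$. We have $\overline X=0$, and $X(1+X)^3\ge X+X^2$ for $|X|\le1$. Hence
\begin{equation}
\rho^{-2}\mathcal L_F\ln\rho\ \ge\ \mathcal L_G\ln\rho=2\big(1-\overline{Y^2}\big).
\label{logdrift}
\end{equation}
If $E\ne0$, then $\overline{Y^2}=w^2/2$, the right side is at least 1, and we put $H=\ln\rho$.

If $E=0$, then $X^2$ and $Y^2$ do not depend on $\theta\in\{0,\pi/2\}$, and the right side vanishes only where $Y^2=1$ and $X=0$. Since $\rho(1+X)$ is preserved, $\partial_UX=2Y(1+X)$. At these points, therefore, $\mathcal L_GX^2=\rho^{-2}\mathcal L_FX^2=4$. In this case we put $H=\ln\rho+\nu X^2$ with a small $\nu>0$.

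By homogeneity and compactness of the unit sphere, in both cases $\mathcal L_GH\ge c$, $\mathcal L_FH\ge c\rho^2$, and $|\partial_UH|\le C$. For small $\alpha$, the function $g_0=e^{-\alpha H}$, which is comparable to $\rho^{-\alpha}$, then satisfies
\begin{equation}
\mathcal L_Gg_0\le-cg_0,\qquad\mathcal L_Fg_0\le-c\rho^2g_0.
\label{gen}
\end{equation}

We expand each of the $m$ steps to second order in $U$, using $\langle U\rangle=0$ and $\langle U^2\rangle=\rho^2(1+X)^2+\epsilon^2$. Within the block, $z$ changes by a relative amount $O_m(\rho+\epsilon)$. The sum of $e^{2ijnq}$ over $m$ consecutive sites differs from $m\,\overline{e^{2ij\theta}}$ by $O(1)$ for $|j|\le4$. Thus
\begin{eqnarray}
\mathcal Pg_0-g_0&\le&m(\mathcal L_F+\epsilon^2\mathcal L_G)g_0\nonumber\\
&&+[C(\rho^2+\epsilon^2)+C_m(\rho+\epsilon)^3]g_0
\end{eqnarray}
for small $\rho+\epsilon$, with $C$ independent of $m$. For every large $m$, there are consequently $\rho_-,\epsilon_0\in(0,1)$ such that
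\begin{equation}
\mathcal Pg_0\le[1-c(\rho^2+\epsilon^2)]g_0\quad\text{for }\rho\le\rho_-
\label{small}
\end{equation}
whenever $\epsilon\le\epsilon_0$.

For an arbitrary fixed $\epsilon>0$, we argue differently. Let $S_{k,n}$ be the matrix taking $z_k$ to $z_n$ in the linear chain. Furstenberg's theorem for a bounded nonconstant random potential \cite{BL} states that $\Gamma>0$, that $n^{-1}\langle\ln\|S_{0,n}\|\rangle\to\Gamma$, and that $n^{-1}\ln|S_{0,n}z|\to\Gamma$ almost surely for each unit $z$, the averages converging uniformly in $z$. (It applies to complex $z$ because the real and imaginary parts of $\psi$ evolve separately.) For large $m$, the bounded variable $\ln|S_{n,n+m}z|$ thus has mean at least 1. It follows that $\langle|S_{n,n+m}z|^{-2\alpha}\rangle\le1-\alpha$ for small $\alpha$. The nonlinear terms give a relative correction $O_m(\rho)$, so Eq.~(\ref{small}) holds with $g_0=\rho^{-\alpha}$.

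{\it Intermediate intensities.} By Eq.~(\ref{kick}), the step at site $k$ increases $\langle\rho\rangle$ by at least $2\langle|u_{kq}(z_{k-1})|^6\rangle$. Since $z_k$ is a martingale, Jensen's inequality applied to the first two steps gives, for all $z$,
\begin{equation}
\mathcal P\rho-\rho\ge2\sum_{k=n+1}^{n+2}|u_{kq}(z)|^6\ge c\rho^3.
\label{mid}
\end{equation}

{\it Large intensities.} Fix $m=4j$ and let $\rho_n\to\infty$, so that $\rho$ is large throughout the block. We use the recursion in the form
\begin{equation}
\psi_{k+1}=-2\xi_k\sin q\,|\psi_k|^2\psi_k-\psi_{k-1}+O(|\psi_k|),
\end{equation}
and note that $\rho_k$ is comparable to $|\psi_k|^2+|\psi_{k+1}|^2$. We call $z_k$ rising if $|\psi_{k+1}|\ge|\psi_k|$.

Suppose that $z_{k-1}$ is rising. With probability $1-o(1)$ we have $|\xi_k|\ge|\psi_k|^{-1/2}$, and then $|\psi_{k+1}|\ge c|\psi_k|^{5/2}$. In that event, $z_k$ is rising and $\ln\rho_k\ge2\ln\rho_{k-1}$.

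For any $z_{k-1}$, the state $z_k$ can fail to be rising only if $|\psi_k|$ is large and $\xi_k$ lies in an interval of length $C|\psi_k|^{-2}=o(1)$ determined by $z_{k-1}$. Since $\xi_k$ is not constant, this has probability at most some $p<1$ that depends only on its law.

Outside an event of probability $p^j+o(1)$, the state therefore becomes rising within $j$ steps, and $\ln\rho$ at least doubles at each later step. Then $\ln\rho_{n+m}/\ln\rho_n\ge4^{-j}2^{3j}=2^j$. On the exceptional event, the ratio is still at least $4^{-4j}$. Choose $\alpha_1>0$ with $4^{4\alpha_1}p<1$. For large $j$, we have $2^{-\alpha_1j}+(4^{4\alpha_1}p)^j<1/2$. Hence there is a $\rho_+>1$ such that
\begin{equation}
g_2=[\ln\max(\rho,\rho_+)]^{-\alpha_1}
\end{equation}
satisfies $\mathcal Pg_2\le g_2/2$ for $\rho\ge\rho_+$. For $\rho\le\rho_+$ it takes its maximum value, so that $\mathcal Pg_2\le g_2$.

{\it Combination.} Fix one $m$ large enough for all the arguments above. Let $\rho_*>\rho_+$ exceed every value reachable in one block from $\rho\le\rho_+$, and put $g_1=\max(\rho_*-\rho,0)$. By Eq.~(\ref{mid}), $\mathcal Pg_1-g_1\le-c\rho^3$ for $\rho\le\rho_+$. Elsewhere this difference is bounded, and it vanishes for large $\rho$. For small $\delta_1>0$, the bounded function $g=g_2+\delta_1g_1$ thus satisfies $\mathcal Pg\le g$ everywhere and $\mathcal Pg\le g/2$ for large $\rho$. In addition, $g-\mathcal Pg$ has a positive lower bound on each compact annulus.

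Let $\tilde g_0$ equal $g_0$ for $\rho\le\rho_*$ and zero otherwise. It satisfies Eq.~(\ref{small}), while $\mathcal P\tilde g_0$ is bounded for $\rho\ge\rho_-$ and vanishes for large $\rho$. For small $\delta_0>0$, the function $\Phi=g+\delta_0\tilde g_0$ then satisfies Eq.~(\ref{drift}) for $\rho\ge\rho_-$. It also does so for $\rho\le\rho_-$, where $\Phi\le Cg_0$. The stated bounds on $\Phi$ follow from its definition. $\square$

\begin{lemma}\label{l2}
Let $\epsilon\le\epsilon_0$. For all $y>0$,
\begin{equation}
P(y_L>y)\le C(1+\epsilon/y)^\alpha e^{-cL(y^2+\epsilon^2)}.
\label{esc1}
\end{equation}
If $0<r\le1$, $n\le L$, and $\rho=|z|^2\ge r$, then
\begin{eqnarray}
&&P(\rho_L<2I\,|\,z_n=z)\nonumber\\
&&\qquad\le C\big[e^{-cr^2(L-n)}+r^\alpha+(r/\rho)^\alpha\big].
\label{esc2}
\end{eqnarray}
\end{lemma}

{\it Proof.} For $0<r\le1$, put $\Psi=r^\alpha\Phi+\min(\Phi,1)$. We claim that
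\begin{equation}
\mathcal P\Psi\le(1-cr^2)\Psi\quad\text{if }\max(\rho,\epsilon)\ge r.
\label{Psi}
\end{equation}
We have $\mathcal P\min(\Phi,1)\le\min(\mathcal P\Phi,1)$, so the claim follows from Eq.~(\ref{drift}) where $\Phi\le1$. Where $\Phi>1$, we have $\Psi=r^\alpha\Phi+1$ and
\begin{equation}
\Psi-\mathcal P\Psi\ge c\min(1,\rho^2+\epsilon^2)\,r^\alpha\Phi.
\end{equation}
The right side is at least $cr^2\cdot r^\alpha\Phi$. It is also at least $cr^2$: for $\rho\ge1$ use $r^\alpha\ge r^2$, for $r\le\rho<1$ use $\rho^{2-\alpha}r^\alpha\ge r^2$, and for $\rho<r$ use $r^\alpha\Phi\ge c$. This proves the claim.

If $\rho_L<2I$, then $\rho\le C$, and hence $\Psi\ge c$, at the last block endpoint not exceeding $L$. We iterate Eq.~(\ref{Psi}) from $z_n=z$. The probability that $\rho_L<2I$, with $\max(\rho_k,\epsilon)\ge r$ at all block endpoints $k$, is then at most
\begin{equation}
C[1+(r/\rho)^\alpha]e^{-cr^2(L-n)}.
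\label{killed}
\end{equation}

Equation~(\ref{esc1}) is trivial for $y\ge I$. For $y<I$, start from $z_0=(\sqrt y,0)$ and take $r=\min\{1,\max(y,\epsilon)\}$. Current conservation gives $\rho_k\ge y$ for all $k$, so Eqs.~(\ref{up}) and (\ref{killed}) prove Eq.~(\ref{esc1}).

For Eq.~(\ref{esc2}), we add the probability that $\rho_k<r$ at some block endpoint. Since $\Phi$ is a positive supermartingale along these endpoints, this is at most $Cr^\alpha\Phi(z)$. $\square$

Integrating Eq.~(\ref{esc1}) over $y$ gives $\langle y_L\rangle\le CL^{-1/2}[1+(\epsilon\sqrt L)^\alpha]e^{-c\epsilon^2L}$, which proves Theorem~\ref{t4}(b).

\section{Simultaneous control of all weak waves}
\label{appB}

Fix $0<y<h\le I$. We regard $f_n(s)=z_n(s\sqrt y)$, $0\le s\le1$, as an element of the Hilbert space of functions with $f(0)=0$ and norm $\|f\|^2=\int_0^1|f'|^2ds$. In this space $\max|f|\le\|f\|$, and hence $\|F_\theta(f)\|\le C\|f\|^3$ and $\|G_\theta(f)\|\le C\|f\|$.

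Let $N_n=\|f_n\|^2$, so that $N_0=y$ and $N_n\ge y$. As long as $N_{n-1}<h$, Eq.~(\ref{rec}) and the inequality $\ln(1+u)\le u$ give
\begin{equation}
\ln(N_n/N_{n-1})\le d_n+C(h+\epsilon)^2,
\end{equation}
where $d_n=2\,{\rm Re}(f_{n-1},f_n-f_{n-1})/N_{n-1}$ is a martingale difference with $|d_n|\le C(h+\epsilon)$.

By Eq.~(\ref{low}), $y_L\le y$ requires that $N_n$ reach $h$ at some $n\le L$. The sum of the $d_n$ up to the first such site is then at least $\ln(h/y)-C\Delta$, where $\Delta=L(h+\epsilon)^2$. We apply Azuma's inequality to the stopped sum and use $\max(a-b,0)^2\ge a^2/2-b^2$ for $a,b\ge0$. This yields
\begin{equation}
P(y_L\le y)\le\exp\left[C\Delta-\frac{c\ln^2(h/y)}{\Delta}\right].
\label{az}
\end{equation}

For $\epsilon=0$ and $\lambda\le I/2$, the choice $y=\lambda/\sqrt L$ and $h=2y$ gives the second bound in Eq.~(\ref{tails}). For $\lambda>I/2$, that bound holds after increasing $C$. The first bound is Eq.~(\ref{esc1}), and Eq.~(\ref{as}) follows from the Borel--Cantelli lemma. This proves Theorem~\ref{t1}.

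If $\epsilon\sqrt L$ is bounded, the choice $h=I/\sqrt L$ gives
\begin{equation}
P(\Lambda^{(L)}\le\lambda)\le Ce^{-c\ln^2(I/\lambda)}\quad\text{for }\lambda<I,
\label{neg}
\end{equation}
with constants that depend on the bound.

\section{Convergence to the limiting distribution}
\label{appC}

We prove Theorem~\ref{t4}(a), which contains Theorem~\ref{t2}. We use the following standard results.

(i) Suppose that martingales $B^L$ with bounded expected quadratic variations converge in law to a Brownian motion $B$, and that $A$ is bounded and Lipschitz. Then the solutions of $dZ^L=A(Z^L_{s-})dB^L$ with a given initial point converge in law to the solution of the It\^o equation $dZ=A(Z)dB$ \cite{KP}.

(ii) For smooth compactly supported vector fields $A_k$, both the It\^o and the Stratonovich equations define flows that are jointly continuous in time and initial point. Consider the Stratonovich flow in the topology of uniform convergence on compact sets. Every neighborhood of a controlled flow $\dot z=\sum_k\chi_k(s)A_k(z)$, with $\chi_k\in L^2$, has positive probability. If the noise is multiplied by $\lambda\to0$, the flow obeys a large deviation principle with speed $\lambda^{-2}$. Its rate is the least cost $\frac12\int\sum_k\chi_k^2\,ds$ of a control producing the given flow \cite{Kun,FV,DD}.

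Since $u_\theta$ is constant along $F_\theta$, Parseval's identity gives $\sum_k(F^k\cdot\nabla)F^k=\overline{(F_\theta\cdot\nabla)F_\theta}=0$, and similarly for $G$. The It\^o and Stratonovich forms of Eq.~(\ref{sde}) thus coincide. We multiply the fields by a smooth cutoff equal to 1 for $|z|\le M$. By pathwise uniqueness for a dense set of initial points and by continuity, all such flows agree, for every initial point, until the path leaves that ball. This defines $\min(R_s,M)$ consistently for all $M$, and hence $R_s$.

We will also use a scaling property. If $Z_s$ solves Eq.~(\ref{sde}), then $M^{-1}Z_{s/M^4}$ solves it with $v$ replaced by $v/M^2$.

{\it Explosion time.} The generator of Eq.~(\ref{sde}) is $\mathcal L_F+v^2\mathcal L_G$. Start from $|z|=1$ and let $\tau$ be the first time at which $Z$ explodes or $\rho$ falls to $r<1$. By Eq.~(\ref{gen}) and optional stopping, $cr^{2-\alpha}\langle\tau\rangle\le C$, and the level $r$ is reached with probability at most $Cr^\alpha$. Choosing $r$ small, we find an $s_1$, independent of $z$ and $v$, such that
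\begin{equation}
P(Z\text{ explodes before }s_1)\ge1/2.
\label{half}
\end{equation}

Fix $x>0$, and put $\tau_M=\inf\{s:R_s(x)\ge M\}$ and $\zeta=\lim_{M\to\infty}\tau_M$. Then $R_s(x)<\infty$ exactly when $s<\zeta$. By continuity of the flow, $\Lambda_v>x^2$ exactly when $\zeta>1$. We claim that
\begin{equation}
P(\zeta=1)=0.
\label{noatom}
\end{equation}

Take $M>\max(x,\sqrt v)$. At time $\tau_M$, the image of the initial segment lies in the ball of radius $M$ and touches its boundary. By the strong Markov property, scaling, and Eq.~(\ref{half}), $M^4(\zeta-\tau_M)<s_1$ with conditional probability at least $1/2$.

On the other hand, apply (ii) with zero control, treating the scaled value of $v$ as an extra coordinate in $[0,1]$. With some probability $p_0>0$, the flow keeps the unit ball inside the ball of radius 2 up to time $s_1$. Thus $M^4(\zeta-\tau_M)>s_1$ with conditional probability at least $p_0$.

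The conditional probability of $\zeta=1$, given the noise up to $\tau_M$, is therefore at most $1-\min(p_0,1/2)$. By L\'evy's zero-one law, it converges to the indicator of $\zeta=1$ as $M\to\infty$. This proves Eq.~(\ref{noatom}).

{\it Convergence of weak waves.} Let $Z^L_s(x)=L^{1/4}z_{\lfloor sL\rfloor}(L^{-1/4}x)$, and define $R^L_s(x)$ from it as in Eq.~(\ref{Lam}). By Eq.~(\ref{rec}), $Z^L$ solves Eq.~(\ref{sde}) with $v=\epsilon\sqrt L$ and with $B_k$ and $B_k'$ replaced by
\begin{equation}
\frac1{\sqrt L}\sum_{n\le sL}e_k(nq)\xi_n,\qquad\frac1{\sqrt L}\sum_{n\le sL}e_k(nq)\eta_n.
\end{equation}
These martingales converge to independent standard Brownian motions by the functional central limit theorem.

With a cutoff in place, (i) gives joint convergence for any finite set of initial points. Doob's and Gronwall's inequalities give
\begin{equation}
\Big\langle\sup_{s\le1}|Z^L_s(x)-Z^L_s(x')|^2\Big\rangle\le C_M|x-x'|^2.
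\end{equation}
By Kolmogorov's criterion, the functions $x\mapsto\sup_{s'\le s}|Z_{s'}^L(x)|$ are tight in the locally uniform topology. It follows that $\min(R^L_s(x),M)$ converges in law to $\min(R_s(x),M)$ for every $M$ and $s\le1$.

{\it Return to fixed input.} If $R_1^L(x)<M$ and $M^2\le I\sqrt L$, then $\Lambda^{(L)}>x^2$ by Eq.~(\ref{low}). Letting $L\to\infty$ and then $M\to\infty$, we obtain
\begin{equation}
\liminf_{L\to\infty}P(\Lambda^{(L)}>x^2)\ge P(\zeta>1).
\end{equation}

Conversely, suppose that $R^L_{1-\delta}(x)\ge M\ge1$. Let $n\le(1-\delta)L$ be the first site at which $|Z^L_{n/L}(x')|\ge M$ for some $x'\le x$, and select the smallest such $x'$. This selection uses only the disorder up to site $n$. We may therefore apply Eq.~(\ref{esc2}) to the selected wave, with $\rho\ge M^2/\sqrt L$ and $r=M/\sqrt L$. If this wave ends with $\rho_L\ge2I$, then $\Lambda^{(L)}\le x^2$ by Eq.~(\ref{up}). Hence
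\begin{eqnarray}
\limsup_{L\to\infty}P(\Lambda^{(L)}>x^2)&\le&P(R_{1-\delta}(x)\le M)\nonumber\\
&&+C\big(e^{-c\delta M^2}+M^{-\alpha}\big).\qquad
\end{eqnarray}
As $M\to\infty$ and then $\delta\to0$, the right side tends to $P(\zeta\ge1)$. By Eq.~(\ref{noatom}), $P(\Lambda^{(L)}>x^2)\to P(\Lambda_v>x^2)$ for every $x>0$.

Equations~(\ref{esc1}) and (\ref{neg}) show that $0<\Lambda_v<\infty$ and that every real power of $\Lambda^{(L)}$ has a bounded average. The convergence of the moments follows by uniform integrability. Finally, (ii) with zero control gives $P(\Lambda_v>x^2)>0$ for every $x$, so $\Lambda_v$ is not constant. $\square$

\section{Lower tail of the limiting distribution}
\label{appD}

Let $v=0$. By scaling, $P(\Lambda\le\lambda)=P(R_{\lambda^2}(1)=\infty)$. Running the flow for time $\lambda^2$ is equivalent to running it for time 1 with the noise multiplied by $\lambda$, so (ii) applies. With $\chi=\sum_k\chi_ke_k$, the controlled equation is $\dot z=\overline{\chi F_\theta(z)}$ and the cost is $\frac12\int_0^1\overline{\chi^2}\,ds$.

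{\it Least cost.} A controlled path from $(x,0)$ conserves $\rho^2-|\omega|^2=x^4$. We may thus write $\rho=x^2/\cos\Theta$ and $w=\sin\Theta$, with $0\le\Theta<\pi/2$. By Eq.~(\ref{kick}), $\dot\rho=-2\rho^2\,\overline{\chi(1+X)Y}$. For $\Theta>0$, the Cauchy--Schwarz inequality then gives
\begin{eqnarray}
&&|\dot\Theta|\le2x^2\big[Q(\sin\Theta)\,\overline{\chi^2}\,\big]^{1/2},\label{speed}\\
&&Q(w)=\max_{\varphi_0}\overline{(1+w\cos\varphi)^2\sin^2\varphi},\nonumber
\end{eqnarray}
where $\varphi=\varphi_0-2\theta$. The function being averaged equals
\begin{equation}
\frac{1-\cos2\varphi}2+w\,\frac{\cos\varphi-\cos3\varphi}2+w^2\,\frac{1-\cos4\varphi}8.
\end{equation}
The average retains $\cos j\varphi$ only if $jq\in\pi\mathbb Z$. At $E=0$, for example, it equals $(1+w^2\cos^2\varphi_0)\sin^2\varphi_0\le1$. The maxima and maximizing angles are
\begin{equation}
\begin{array}{lll}
E=0:&Q=1,&\varphi_0=\pi/2,\\
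E=\pm1:&Q=(2+w)^2/8,&\varphi_0=\pi/3,\\
E=\pm\sqrt2:\ &Q=(2+w^2)/4,\ &\varphi_0=\pi/4,\\
\text{otherwise}:&Q=(4+w^2)/8,&\varphi_0=0.
\end{array}
\label{Q}
\end{equation}

For $M>1$, define
\begin{equation}
D_M=\int_0^{\arccos M^{-2}}\frac{d\Theta}{2\sqrt{Q(\sin\Theta)}},
\end{equation}
and let $D=\lim_{M\to\infty}D_M$. In the four cases, $D$ equals $\pi/4$, $\pi\sqrt{2/27}$, $K(1/3)/\sqrt3$, and $\sqrt{2/5}\,K(1/5)$. Thus $D^2/2$ is the constant $\kappa$ of Eq.~(\ref{kappa}).

By Eq.~(\ref{speed}), a control that brings some initial point with $x\le1$ to $|z|=M$ costs at least $D_M^2/2$. We apply the large deviation upper bound to the closed event that $R\ge M$ and let $M\to\infty$. This gives
\begin{equation}
\limsup_{\lambda\to0}\lambda^2\ln P(\Lambda\le\lambda)\le-\kappa.
\end{equation}

{\it Optimal path.} For each $\varphi_0$ in Eq.~(\ref{Q}), the distribution of $\varphi$ is symmetric under $\varphi\to-\varphi$. Take $x=1$ and
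\begin{equation}
\chi=-D_M(1+w\cos\varphi)\sin\varphi/\sqrt{Q(w)}.
\end{equation}
On the ray $\omega=|\omega|e^{i\varphi_0}$, Eq.~(\ref{kick}) and this symmetry give
\begin{eqnarray}
e^{-i\varphi_0}\dot\omega&=&-2i\rho^2\,\overline{\chi(1+w\cos\varphi)(w+e^{-i\varphi})}\nonumber\\
&=&2\rho^2D_M\sqrt{Q(w)}.
\end{eqnarray}
The path therefore stays on the ray, with $\dot\Theta=2D_M\sqrt Q$. It reaches $|z|=M$ at time 1 at cost $D_M^2/2<\kappa$. Using the path that reaches $2M$, we conclude from (ii) that the solution from $(1,0)$ reaches any fixed radius $M$ within time $s$ with probability at least $e^{-[\kappa+o(1)]/s}$ as $s\to0$.

{\it Passage to infinity.} For a unit vector $z$, choose $\theta\in\{0,q\}$ with $u_\theta(z)\ne0$. The straight line through $z$ along $F_\theta(z)$ is a controlled path, since $F_\theta=\sum_ke_k(\theta)F^k$. A single control thus takes a closed neighborhood of $z$ beyond radius 2. We cover the unit sphere with finitely many such neighborhoods and apply (ii). From any unit vector, radius 2 is then reached within time $s$ with probability at least $e^{-C(1+1/s)}$. This holds for small $s$ by the large deviation bound, and for all $s$ by monotonicity.

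Starting at radius $M$, we require each passage from $2^kM$ to $2^{k+1}M$ to take time at most $2^{-k-1}s$. We do so for $0\le k<k_1$, where $k_1=O(|\ln s|)$ is the first integer with $(2^{k_1}M)^4s\ge s_1$. We then use Eq.~(\ref{half}). By scaling and the strong Markov property, explosion occurs within time $2s$ with probability at least
\begin{equation}
\frac12\prod_{k<k_1}e^{-C-C2^{1-3k}/(M^4s)}\ge\frac12e^{-Ck_1-3C/(M^4s)}.
\end{equation}
We take $s=\delta\lambda^2$ and allow time $(1-2\delta)\lambda^2$ for reaching radius $M$. Then
\begin{equation}
\liminf_{\lambda\to0}\lambda^2\ln P(\Lambda\le\lambda)\ge-\frac{\kappa}{1-2\delta}-\frac{3C}{M^4\delta}.
\end{equation}
Letting $M\to\infty$ and then $\delta\to0$ proves Theorem~\ref{t3}. $\square$

\section{Decay rate at fixed linear disorder}
\label{appE}

Fix $\epsilon>0$ and $\delta>0$. With probability one, for all large $L$,
\begin{equation}
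\|S_{k,n}\|\le e^{\Gamma(n-k)+\delta L}\quad\text{for }0\le k\le n\le L.
\label{temp}
\end{equation}
To see this, choose $\ell$ with $\langle\ln\|S_{0,\ell}\|\rangle\le(\Gamma+\delta/2)\ell$, and split $S_{k,n}$ into blocks of length $\ell$ and a bounded remainder. The logarithms of the block norms are bounded, independent, and identically distributed. By Hoeffding's inequality, Eq.~(\ref{temp}) fails with probability at most $C_\delta L^2e^{-c_\delta L}$, which is summable.

Equation~(\ref{rec}) can be written as
\begin{equation}
z_n=S_{0,n}z_0+\sum_{k=1}^n\xi_kS_{k,n}F_{kq}(z_{k-1}).
\end{equation}
Let $N\le L$ and $x^2\le e^{-2\Gamma N-6\delta L}$. If $n\le N$ and $|z_k|\le2xe^{\Gamma k+\delta L}$ for all $k<n$, then
\begin{equation}
|z_n-S_{0,n}z_0|\le CLxe^{\Gamma n-2\delta L}.
\label{duh}
\end{equation}
For large $L$, this implies the assumed bound at $k=n$. By induction, both estimates hold for all $n\le N$.

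With $N=L$, we obtain $\rho_L\le4e^{-4\delta L}<I$ for all these $x$. By Eq.~(\ref{low}), $y_L>e^{-(2\Gamma+6\delta)L}$ for all large $L$.

For the opposite bound, take $N=\lfloor(1-\delta')L\rfloor$ with $0<\delta'<1$, and $x^2=e^{-2\Gamma N-6\delta L}$. Furstenberg's theorem gives $|S_{0,N}z_0|\ge xe^{\Gamma N-\delta L}$ for large $L$, and then $\rho_N\ge e^{-9\delta L}$ by Eq.~(\ref{duh}). Lemma~\ref{l1} at fixed $\epsilon$ gives $\mathcal P\Phi\le(1-c)\Phi$. Iterating from site $N$, we find
\begin{equation}
P(\rho_N\ge e^{-9\delta L},\ \rho_L<2I)\le Ce^{9\alpha\delta L-c\delta'L},
\end{equation}
where $c$ is independent of $\delta$ and $\delta'$. This is summable when $\delta/\delta'$ is small. By the Borel--Cantelli lemma and Eq.~(\ref{up}), $y_L\le e^{-2\Gamma N}$ for all large $L$.

Letting $\delta$ and $\delta'$ tend to zero proves the almost sure convergence in Theorem~\ref{t4}(c). Finally, $|z_n|\le C|z_{n-1}|$ whenever $|z_{n-1}|\le1$, so that $e^{-CL}\le T\le1$ in every sample. Convergence in the mean follows by bounded convergence. $\square$

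\end{document}
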